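# A short proof of Beretti's theorem on discrepancy over intervals of rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beretti proved that the optimal quadratic discrepancy of a planar convex body, averaged over translations, dilations and an interval of rotations, has order $N^{1/2}$ or $N^{2/5}$ according as the interval is longer or shorter than a geometric threshold. We give a short proof for arbitrary convex bodies, using only basic Fourier analysis and elementary convexity. The method also determines the order at the threshold for every body.

## 1. Introduction

Let $C\subset\mathbb R^2$ be a compact convex set with nonempty interior. Let $I$ be an arc of $\mathbb R/2\pi\mathbb Z$ with $0<|I|\le 2\pi$. Write $u_\phi=(\cos\phi,\sin\phi)$, and let $\sigma_\theta$ be the rotation by $\theta$. For a set $P$ of $N$ points of $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, put

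$$
D(P)=\int_I\int_0^1\int_{\mathbb T^2}\Big|\sum_{p\in P}\sum_{n\in\mathbb Z^2}\mathbf 1_{\tau+\delta\sigma_\theta C}(p+n)-N\delta^2|C|\Big|^2\,d\tau\,d\delta\,d\theta ,
$$

and let $D_N=\inf_{\#P=N}D(P)$.

An angle $\phi$ is a *normal* at $y\in\partial C$ if $y$ maximizes $x\cdot u_\phi$ over $x\in C$. The normals at a point form a closed arc of length less than $\pi$, possibly a single angle. The interiors of these arcs are pairwise disjoint. Their union $\mathcal T$ is therefore not the whole circle, since the circle is connected. Put

$$
G=\mathcal T\cap(\mathcal T+\pi),
$$

and let $\psi_C$ be the largest length of a component of $G$, with $\psi_C=0$ if $G$ is empty. (Inner normals, used in [1], give the same $G$.)

Constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $C$ and $I$ unless stated otherwise.

**Theorem 1** (Beretti [1, Theorems 2.5 and 2.6]). *For all $N\ge1$,*

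$$
D_N\asymp N^{1/2}\quad\text{if } |I|>\psi_C,\qquad\qquad D_N\asymp N^{2/5}\quad\text{if } |I|<\psi_C .
$$

### Previous work

For full rotations, the lower bound $N^{1/2}$ is due to Beck [2] and Montgomery [3]. Brandolini and Travaglini [4] found the exponent $2/5$ in the problem without rotations. Bilyk and Mastrianni [5] obtained the lower bound $N^{2/5}$ for squares and an interval of rotations. Beretti [1] proved Theorem 1, and gave examples with $|I|=\psi_C$ attaining every exponent strictly between $2/5$ and $1/2$.

The proof in [1] is the only one I know. Later work uses its chord estimates [6], or treats higher dimensions under assumed Fourier decay, verified for particular bodies [7].

### What is new

We keep the classical framework of Parseval's identity, a positive kernel and a lattice. We replace the three laborious steps of the known proof.

1. **The Fourier lower bound.** The proof in [1] imports a theorem of Podkorytov and Brandolini–Travaglini, proved in [4] through moduli of smoothness. (See also [8], which mentions an unpublished proof by Podkorytov.) We integrate against one test function and apply Cauchy–Schwarz (Lemma 2).

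2. **The average over directions.** The proof in [1] derives an exact limit for averages of semi-chords, by differentiating their endpoints and treating corners separately. We bypass that limit. The inequality we need follows by watching a boundary point leave a rotating cap (Lemma 3).

3. **The point sets.** The proof in [1] uses different constructions in the two cases, and reaches general $N$ by the four-square theorem or a greedy decomposition. One cyclic group of exactly $N$ points covers both cases and all $N$ (Proposition 6).

Sections 2–4 contain the whole proof of Theorem 1. No result from the references is assumed.

Section 5 is a supplement. It gives a formula for the order of $D_N$ for every $C$ and $I$, which to my knowledge is new when $|I|=\psi_C$. It also recovers Beretti's intermediate exponents.

## 2. The Fourier transform and caps

We use $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dx$. Parseval's identity in $\tau$ gives

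$$
D(P)=\sum_{m\in\mathbb Z^2\setminus\{0\}}w(m)\,|S(m)|^2,\qquad S(m)=\sum_{p\in P}e^{2\pi i m\cdot p},\tag{1}
$$

where $w$ is the even function defined by

$$
w(\rho u_\omega)=\int_{\omega-I}E(\phi,\rho)\,d\phi,\qquad E(\phi,\rho)=\int_0^1\big|\widehat{\mathbf 1_{\delta C}}(\rho u_\phi)\big|^2\,d\delta .
$$

The *depth* of $x\in C$ in direction $\phi$ is

$$
d_\phi(x)=\max_{y\in C}\,(y-x)\cdot u_\phi .
$$

Let $a(\phi,\lambda)$ be the area of the *cap* $\{x\in C: d_\phi(x)\le\lambda\}$, and put

$$
A(\phi,\lambda)=a(\phi,\lambda)+a(\phi+\pi,\lambda).
$$

By *shrinking* we mean applying a homothety of ratio $t\in(0,1]$ centred at a point of depth zero. It maps $C$ into itself, preserves the supporting line, and multiplies depths by $t$.

**Lemma 2.** *For all $\phi$ and all $\rho>0$, we have $E(\phi,\rho)\asymp A(\phi,1/\rho)^2$, with absolute constants.*

*Proof.* Let $g(t)$ be the length of the chord $\{x\in C:d_\phi(x)=t\}$. Then $g\ge0$ is concave on an interval $[0,b]$ and vanishes outside it. Also

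$$
\big|\widehat{\mathbf 1_{\delta C}}(\rho u_\phi)\big|=\delta^2|\hat g(\delta\rho)|.
$$

*Lower bound.* Choose $s>0$ so that

$$
K_0(t)=(t^2-s^2)\Big(\frac{\sin t}{t}\Big)^6
$$

has integral zero. Its Fourier transform is supported in $[-\frac6{2\pi},\frac6{2\pi}]\subset[-1,1]$. Since $K_0$ is even and $O(t^{-4})$,

$$
|\hat K_0(r)|=\Big|\int K_0(t)(\cos 2\pi rt-1)\,dt\Big|\lesssim r^2 .
$$

Fix $t_0>s$ such that the sine has no zero in $[t_0,t_0+1]$, and put $K(t)=K_0(t+t_0)$. Then $K\ge0$ on $[0,\infty)$, which contains the support of $g$, and $K\gtrsim1$ on $[0,1]$. By Plancherel and Cauchy–Schwarz,

$$
a(\phi,1/\rho)\lesssim\int g(t)K(\rho t)\,dt
=\int_{-1}^1\hat g(\delta\rho)\overline{\hat K(\delta)}\,d\delta
\lesssim\int_0^1\delta^2|\hat g(\delta\rho)|\,d\delta\le E(\phi,\rho)^{1/2}.
$$

The opposite cap obeys the same bound, because $E(\phi+\pi,\rho)=E(\phi,\rho)$.

*Upper bound* (a form of Podkorytov's estimate [9]). Put $h=1/(2\rho)$ and

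$$
\Delta(t)=g(t+h)+g(t-h)-2g(t).
$$

Then $\int\Delta=0$ and $\hat\Delta(\rho)=-4\hat g(\rho)$. Concavity gives $\Delta(t)\le0$ for $h\le t\le b-h$. Moreover $\Delta(t)\le g(t+h)$ for $t<h$, and $\Delta(t)\le g(t-h)$ for $t>b-h$. Hence

$$
4\big|\widehat{\mathbf 1_C}(\rho u_\phi)\big|\le\int|\Delta|=2\int\max(\Delta,0)\le 2A(\phi,1/\rho).
$$

Apply this to $\delta C$. By shrinking, its caps are no larger than the caps of $C$ of the same direction and depth. Squaring and integrating in $\delta$ finishes the proof. ∎

## 3. The size of the weight

Let $0<\lambda\le1$. Shrinking with ratio $\lambda/(1+\operatorname{diam}C)$ shows that every cap of depth $\lambda$ contains a disc of radius $r\gtrsim\lambda$. With the origin at the centre of this disc, the area of the cap is $\frac12\oint x\cdot n\,ds$, and $x\cdot n\ge r$ for the outer unit normal $n$. Therefore

$$
a(\phi,\lambda)\gtrsim\lambda^2,\qquad \text{perimeter of the cap}\ \lesssim\ a(\phi,\lambda)/\lambda.\tag{2}
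$$

**Lemma 3.** *Let $J$ be a closed arc whose interior is not contained in $\mathcal T$. Then, with a constant depending on $C$ and $J$,*

$$
\int_J a(\phi,\lambda)^2\,d\phi\gtrsim\lambda^3\qquad(0<\lambda\le1).
$$

*Proof.* No point has all of $J$ among its normals. This has two consequences.

- The boundary points with a normal in $J$ form an arc $\Gamma\subset\partial C$, since normals turn monotonically. This arc is not a single point, so its length $|\Gamma|$ is positive.
- The continuous function $x\mapsto\max_{\phi\in J}d_\phi(x)$ has a positive minimum $\lambda_0$ on $C$.

By (2), we may assume $\lambda\le\lambda_0$.

Fix $x\in\Gamma$. The Lipschitz function $\phi\mapsto d_\phi(x)$ takes both values $0$ and $\lambda$ on $J$. So it passes from one to the other along a subarc on which it stays at most $\lambda$.

Wherever its derivative exists, it equals $(y-x)\cdot u_{\phi+\pi/2}$, where $y$ is a point of depth zero. Indeed, $\theta\mapsto(y-x)\cdot u_\theta$ touches the function from below at $\theta=\phi$. On our subarc both $x$ and $y$ lie in the cap, so $|y-x|\lesssim a(\phi,\lambda)/\lambda$ by (2). Thus

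$$
\lambda\lesssim\int_J\mathbf 1_{\{d_\phi(x)\le\lambda\}}\,\frac{a(\phi,\lambda)}{\lambda}\,d\phi .
$$

Integrate over $x\in\Gamma$ with respect to arc length. The part of $\Gamma$ in a cap lies on the boundary of that cap. So (2) gives

$$
\lambda|\Gamma|\lesssim\int_J\Big(\frac{a(\phi,\lambda)}{\lambda}\Big)^2d\phi .\qquad∎
$$

A *cone* will mean a set $\{ru_\omega:r\in\mathbb R,\ \omega\in U\}$, where $U$ is a nonempty open arc.

**Proposition 4.** *The following hold for $|\xi|\ge1$.*

(a) *$|\xi|^{-4}\lesssim w(\xi)\lesssim|\xi|^{-3}$.*

(b) *$w(\xi)\gtrsim|\xi|^{-3}$ in some cone. If $|I|>\psi_C$, this holds in all directions.*

(c) *If $|I|<\psi_C$, then $w(\xi)\lesssim|\xi|^{-4}$ in some cone.*

*Proof.* Write $\rho=|\xi|$.

(a) The lower bound follows from Lemma 2 and (2). For the upper bound, note that $|\zeta_j|\le\rho\,|e^{\pi i\zeta_j/\rho}-1|$ when $|\zeta|\le\rho$. Let $e_1,e_2$ be the standard basis. Polar coordinates and Plancherel give

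$$
w(\xi)\le\int_0^{2\pi}E(\phi,\rho)\,d\phi=\rho^{-5}\int_{|\zeta|\le\rho}|\zeta|^3\big|\widehat{\mathbf 1_C}(\zeta)\big|^2d\zeta
\le\rho^{-2}\sum_{j=1}^2\Big|C\,\triangle\Big(C+\frac{e_j}{2\rho}\Big)\Big| .
$$

Each symmetric difference has area at most $(\operatorname{diam}C)/\rho$.

(b) Suppose that the interior of $\omega-I$ contains an angle outside $G$. This is true for some $\omega$, and it is true for every $\omega$ if $|I|>\psi_C$. A small closed arc $J$ centred at that angle lies in $\omega'-I$ for all $\omega'$ near $\omega$. Lemma 3 applies to $J$ or to $J+\pi$. By Lemma 2, $w(\xi)\gtrsim\rho^{-3}$ in a cone around $u_\omega$. If $|I|>\psi_C$, finitely many of these cones cover the plane.

(c) Take a closed arc $J\subset G$ longer than $I$. By compactness there is $\varepsilon\in(0,\pi/2)$ such that, for each $\phi\in J\cup(J+\pi)$, all angles in $[\phi-\varepsilon,\phi+\varepsilon]$ are normals at a single point $y$. Then $C$ lies in the wedge $\{x:(x-y)\cdot u_{\phi\pm\varepsilon}\le0\}$, so $a(\phi,\lambda)\le\lambda^2\cot\varepsilon$. By Lemma 2, $w(\rho u_\omega)\lesssim\rho^{-4}$ whenever $\omega-I\subset J$. ∎

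## 4. Proof of Theorem 1

The lower bound uses the positivity argument of Cassels and Montgomery [3], averaged over directions as in [4, 5]. Averaging over shears, rather than rotations, makes the computation immediate.

**Proposition 5.** *Let $L\ge1$ and $\mu>0$. If $w(\xi)\ge\mu$ for $1\le|\xi|\le L$, then*

$$
D_N\gtrsim\min(L,\,N^2\mu).
$$

*Proof.* Choose orthonormal coordinates, not necessarily aligned with the integer lattice, and $\varepsilon\in(0,\frac12]$ so that the cone of Proposition 4(b) contains $\{|\xi_2|\le2\varepsilon|\xi_1|\}$. Put $Y=\varepsilon L/2$, $X=2N/Y$, $\Lambda(t)=\max(1-|t|,0)$ and

$$
\Phi(\xi)=\frac1\varepsilon\int_0^\varepsilon\Lambda\Big(\frac{\xi_1}{X}\Big)\Lambda\Big(\frac{\xi_2-s\xi_1}{Y}\Big)\,ds .
$$

The function $\Lambda$ is the Fourier transform of the nonnegative Fejér kernel. Hence $\Phi=\hat F$ for a continuous integrable $F\ge0$ with $F(0)=\int\Phi=XY=2N$.

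The trigonometric polynomial $T(x)=\sum_m\Phi(m)e^{2\pi im\cdot x}$ equals the periodization of $F$ almost everywhere. By continuity, $T\ge F\ge0$ everywhere. So for any $N$ points,

$$
\sum_{m\ne0}\Phi(m)|S(m)|^2=\sum_{p,q\in P}T(p-q)-N^2\ge NF(0)-N^2=N^2.\tag{3}
$$

Let $m\neq0$ and $\Phi(m)\ne0$. Then $|m_1|\le X$ and $|m_2|\le Y+\varepsilon|m_1|$. There are two cases.

- If $|m_1|\le L/2$, then $|m|\le L$. Hence $w(m)\ge\mu\ge\mu\,\Phi(m)$.
- If $|m_1|>L/2$, then $|m_2|\le2\varepsilon|m_1|$, so $m$ lies in the cone. Integration in $s$ gives $\Phi(m)\le Y/(\varepsilon|m_1|)$. Hence
$$
w(m)\gtrsim|m_1|^{-3}\gtrsim\frac{\Phi(m)}{X^2Y}\asymp\frac L{N^2}\,\Phi(m).
$$

Thus $w(m)\gtrsim\min(\mu,L/N^2)\,\Phi(m)$ for all $m\ne0$. Now combine (1) and (3). ∎

For the upper bound we use a rank-one lattice, of the kind introduced by Korobov and Hlawka for numerical integration.

**Proposition 6.** *Given $L\ge1$ and a line through the origin, there is $v\in\mathbb Z^2$ within distance $1$ of the line, with $L\le|v|\le5L$, such that for every $N$,*

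$$
D_N\lesssim L+\frac{L^3}N+N^2\sum_{k\ge1}w(kv).
$$

*Proof.* We work in the standard coordinates. By symmetry, assume that the line has slope $s\in[-1,1]$. Let $v_1$ be the power of $2$ in $[L,2L)$, and let $v_2$ be an odd integer with $|v_2-sv_1|\le1$. Then $v=(v_1,v_2)$ has the stated size and position, and its coordinates are coprime. With $v^\perp=(-v_2,v_1)$, the set

$$
P=\Big\{\frac jN\,v^\perp \bmod \mathbb Z^2:\ 0\le j<N\Big\}
$$

therefore has exactly $N$ points. For this set, $S(m)=N$ if $m\cdot v^\perp=nN$ for some integer $n$, and $S(m)=0$ otherwise.

For $n=0$, these $m$ are the integer multiples of $v$. They contribute $2N^2\sum_{k\ge1}w(kv)$ to (1).

For $n\ne0$, they are spaced $|v|$ apart on a line at distance $z=|n|N/|v|$ from the origin. By Proposition 4(a), the sum of $w(m)$ along this line is at most a constant times

$$
z^{-3}+\frac1{|v|}\int_{\mathbb R}\frac{dt}{(z^2+t^2)^{3/2}}=\frac{|v|^3}{|n|^3N^3}+\frac{2|v|}{n^2N^2}.
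$$

Multiply by $N^2$ and sum over $n\neq0$. ∎

**Proof of Theorem 1.** Let $\beta=3$ if $|I|>\psi_C$, and $\beta=4$ if $|I|<\psi_C$. By Proposition 4, for $|\xi|\ge1$ we have $w(\xi)\gtrsim|\xi|^{-\beta}$ everywhere and $w(\xi)\lesssim|\xi|^{-\beta}$ in some cone. Put

$$
L=N^{2/(\beta+1)},\qquad\text{so that}\qquad N^2L^{-\beta}=L\quad\text{and}\quad L^3/N\le L .
$$

Proposition 5 with $\mu\asymp L^{-\beta}$ gives $D_N\gtrsim L$.

Apply Proposition 6 to the axis of the cone. For large $N$ the vector $v$ lies in the cone, so $D_N\lesssim L+N^2L^{-\beta}=2L$. The finitely many remaining $N$ affect only the constant. Thus $D_N\asymp N^{2/(\beta+1)}$, which is $N^{1/2}$ or $N^{2/5}$. ∎

## 5. Supplement: the threshold case

For $L>0$, define the geometric quantity

$$
W(L)=\min_\omega\int_{\omega-I}A(\phi,1/L)^2\,d\phi .
$$

It is positive, continuous and nonincreasing in $L$. So the equation $L=N^2W(L)$ has a unique solution $L_N$, and $L_N\to\infty$.

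**Theorem 7.** *For every convex body $C$ and every arc $I$ of positive length, $D_N\asymp L_N$.*

*Proof.* We may assume that $N$ is large. Write $L=L_N$. By Lemma 2, $w(\xi)\gtrsim W(L)$ for $1\le|\xi|\le L$. Proposition 5 then gives $D_N\gtrsim L$.

For the upper bound we use three properties of caps.

1. $a(\phi,\lambda/k)\le\frac2k\,a(\phi,\lambda)$ for $k\ge1$, if $\lambda$ is at most half the minimal width of $C$. Indeed, in the notation of Lemma 2, concavity gives $g(t/k)\le2g(t)$ for $0\le t\le b/2$.
2. $a(\phi+\eta,\lambda)\le a(\phi,\lambda+|\eta|\operatorname{diam}C)$, because depths are $(\operatorname{diam}C)$-Lipschitz in $\phi$.
3. $a(\phi,M\lambda)\le M^2a(\phi,\lambda)$ for $M\ge1$, by shrinking.

Let $\omega$ attain the minimum in $W(L)$, and apply Proposition 6 to the line $\mathbb Ru_\omega$. Up to sign, $v=|v|u_{\omega+\eta}$ with $|\eta|\le2/L$. The three properties, in order, give

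$$
a\Big(\phi+\eta,\frac1{k|v|}\Big)\lesssim\frac1k\,a\Big(\phi,\frac1L\Big).
$$

So $w(kv)\lesssim k^{-2}W(L)$ by Lemma 2. Lemma 2 and Proposition 4(a) also give $W(L)\lesssim L^{-3}$, whence $L^2\lesssim N$. Therefore $D_N\lesssim L+N^2W(L)=2L$. ∎

**Corollary 8** (Beretti [1, Theorem 8.6]). *Let $|I|=\psi\in(0,\pi)$ and $\alpha>1$. There is a convex body with $\psi_C=\psi$, whose boundary is $C^\infty$ except at two points, for which $D_N\asymp N^{2\alpha/(4\alpha+1)}$.*

*Proof.* We use corners of the same type as in [1]. Put $\kappa=\cot(\psi/2)$. Let $f$ be the even function on $[-1,1]$ with

$$
f(\pm1)=0,\qquad f''(x)=-c\,(1-x^2)^{\alpha-2},
$$

where $c>0$ is chosen so that $f'(1)=-\kappa$. Let $C=\{(x,y):|x|\le1,\ |y|\le f(x)\}$. Its corners $(\pm1,0)$ have normal arcs $J_0=[-\psi/2,\psi/2]$ and $J_0+\pi$, so $\psi_C=\psi$. Integrating $f''$ twice shows that

$$
R(t):=\kappa t-f(1-t)\asymp t^\alpha\qquad(0\le t\le2).
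$$

Let $\phi=\psi/2-\eta\in[0,\psi/2]$. The least depth on the chord $x=1-t$ is

$$
t\cos\phi-f(1-t)\sin\phi=\frac{t\sin\eta}{\sin(\psi/2)}+R(t)\sin\phi\asymp\eta t+t^\alpha .
$$

On this chord $|y|\le\kappa t$. So for small $\lambda$, the cap of depth $\lambda$ has diameter $\asymp\min(\lambda/\eta,\lambda^{1/\alpha})$. Its area is comparable to $\lambda$ times its diameter, by (2) and because it lies in a strip of width $\lambda$. Hence

$$
\int_0^{\psi/2}a(\phi,\lambda)^2\,d\phi\asymp\lambda^2\int_0^{\psi/2}\min(\lambda/\eta,\lambda^{1/\alpha})^2\,d\eta\asymp\lambda^{3+1/\alpha}.
$$

By symmetry, the same holds on each half of $J_0$ and of $J_0+\pi$. Taking $\omega-I=J_0$ gives $W(1/\lambda)\lesssim\lambda^{3+1/\alpha}$.

Conversely, an arc of length $\psi$ whose midpoint lies in $\mathcal T$ contains one of these four halves. On arcs whose midpoint lies outside $\mathcal T$, Lemma 3 gives $\int a^2\,d\phi\gtrsim\lambda^3$. This bound is uniform by compactness, as in Proposition 4(b).

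Thus $W(L)\asymp L^{-3-1/\alpha}$ for large $L$. Hence $L_N\asymp N^{2\alpha/(4\alpha+1)}$, and Theorem 7 applies. ∎
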